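\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cor}{\operatorname{cor}}

\title{\bf On Bogomolov's freeness conjecture.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Bogomolov--Positselski conjecture for fields whose absolute
Galois group is a pro-$l$ group with at most $l+1$ generators or at most $l$
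relations. Without these bounds, we prove the part of the conjecture
which concerns abelian extensions of exponent $l$.
\end{abstract}

\section{Introduction}
Let $l$ be a prime number and $F$ a field of characteristic different from $l$
which contains the $l$-th roots of unity, and $\sqrt{-1}$ if $l=2$. Let
$F_\infty$ be the field generated over $F$ by all roots of all polynomials
$x^{l^r}-a$ with $a\in F$ and $r\geq 1$.

\begin{conjecture}\label{conj}
(Bogomolov \cite{bogomolov}, Positselski \cite{pos05})
The maximal pro-$l$ quotient of the absolute Galois group of $F_\infty$ is a
free pro-$l$ group.
\end{conjecture}

Bogomolov considered a field containing an algebraically closed subfield and
the fixed field $F$ of an $l$-Sylow subgroup $G$ of its absolute Galois group.
In that case the assertion is that the commutator subgroup of $G$ is free.

Positselski proved the conjecture for local and global fields \cite{pos14}.
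Quadrelli and Weigel \cite{qw} proved it for Galois groups of elementary type.
Efrat \cite{efrat} conjectures that all finitely generated maximal pro-$l$
Galois groups are of this type, but they have been classified only for small
numbers of generators, see Koenigsmann \cite{koenigsmann} for at most four.
For groups with at most two relations, Quadrelli \cite{quadrelli} proved a
related Koszulity property. Our main result uses no classification. For any
given number of generators, or of relations, it applies to all but finitely
many $l$.

\begin{theorem}\label{main}
Assume that the absolute Galois group $G$ of $F$ is a pro-$l$ group, and that
one of the following conditions holds:
\begin{enumerate}
\item $\dim F^\times/F^{\times l}\leq l+1$, i.e.\ $G$ has at most $l+1$
generators,
\item $\dim {}_l\Br(F)\leq l$, i.e.\ $G$ has at most $l$ relations.
\end{enumerate}
Then there are $a_1,\ldots,a_s\in F^\times$ such that
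$F(a_1^{1/l^\infty},\ldots,a_s^{1/l^\infty})$ has free pro-$l$ absolute Galois
group. In particular, Conjecture \ref{conj} holds for $F$.
\end{theorem}

The proof gives more in cohomological dimension two:

\begin{corollary}\label{cdtwo}
If moreover $G$ has cohomological dimension two, then one can take $s=1$, and
a single cyclic extension of degree $l$ splits every element of ${}_l\Br(F)$.
The group $G$ has fewer relations than generators.
\end{corollary}

We do not prove Conjecture \ref{conj} in general. In particular, Theorem
\ref{main} does not reach the Sylow subgroups of function fields in several
variables. The conjecture says that every class in $H^2(E,\Z/l)$, for $E$ a
finite extension of $F$ inside $F_\infty$, vanishes over $F_\infty$. For $E=F$
this follows from the Merkurjev--Suslin theorem. The case $j=1$, $n=2$ of the
next theorem extends this to $E=F(a_1^{1/l},\ldots,a_m^{1/l})$, with no
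finiteness condition on $F$ and no bound on $m$.

\begin{theorem}\label{exponent}
Assume that $l\leq 3$, or that the absolute Galois group of $F$ is a pro-$l$
group. If $E/F$ is an abelian extension of exponent dividing $l^j$, then the
restriction map
$$H^n(E,\mu_{l^r}^{\otimes n})\to H^n(EF_\infty,\mu_{l^r}^{\otimes n})$$
is zero for all $n>j$ and $r\geq 1$.
\end{theorem}

The same method shows that it suffices to consider one radical at a time:

\begin{proposition}\label{cyclic}
Assume that $F$ contains all roots of unity of $l$-power order. Then Conjecture
\ref{conj} holds for $F$ if and only if the map
$\Br(F(a^{1/l^j}))\{l\}\to \Br(F_\infty)$ is zero for all $a\in F^\times$ and
$j\geq 1$.
\end{proposition}

To prove Theorem \ref{main} we look for an element $a$ such that cup product
with $a$ is exact in degree two. This property passes to the roots of $a$, and
adjoining all of them makes $H^2$ smaller. A lemma of Bass and Tate turns the
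existence of $a$ into a problem of linear algebra over $\F_l$. The numerical
bounds enter only in the solution of this problem.

\medskip

{\bf Notation:} We fix a primitive $l$-th root of unity and write
$H^n(F)=H^n(F,\Z/l)$. Thus $H^1(F)=F^\times/F^{\times l}$, and $H^2(F)$ is the
$l$-torsion subgroup ${}_l\Br(F)$ of the Brauer group. Dimensions are taken
over $\F_l$, and $A\{l\}$ is the $l$-primary part of a torsion group $A$.

The class of $a\in F^\times$ is $(a)$, and cup products are written by
juxtaposition. Since $-1$ is an $l$-th power, we have $(a)(a)=0$. We put
$$C_F(a)=\{x\in H^1(F)\mid (a)x=0\},\qquad
R(F)=\{x\in H^1(F)\mid xH^1(F)=0\}.$$
By $F(a^{1/l^\infty})$ we mean the field generated by a sequence
$b_0=a,b_1,b_2,\ldots$ with $b_{i+1}^l=b_i$.

A field is $l$-special if the degree of each of its finite extensions is a
power of $l$. Algebraic extensions of $l$-special fields are $l$-special. If
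the absolute Galois group of $F$ is a pro-$l$ group, then the perfect closure
of $F$ is $l$-special and has the same Galois cohomology as $F$.

We write $K_n$ for Milnor $K$-theory, and use the norm residue isomorphism
$K_n(F)/l^r\cong H^n(F,\mu_{l^r}^{\otimes n})$ of Merkurjev--Suslin
\cite{ms} for $n=2$ and of Rost--Voevodsky \cite{voe11} in general.

\section{Extensions of degree $l$}
For $l$-special fields, the following lemma is due to Bass and Tate
\cite[Ch.\ I, \S 5]{bt}; see also \cite{becher}. We recall the argument.

\begin{lemma}\label{basstate}
Let $E/F$ be an extension of degree $l$, and assume that $l\leq 3$ or that $F$
is $l$-special. Then for $n\geq 1$ the group $K_n(E)$ is generated by the
symbols $\{x_1,\ldots,x_{n-1},y\}$ with $x_i\in F^\times$ and $y\in E^\times$.
\end{lemma}

\proof
By induction it is enough to treat $n=2$. Let $S\subseteq K_2(E)$ be generated
by the symbols with an entry in $F^\times$. Take $\theta\in E\setminus F$ and
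$u,v\in F$. If $c=v-u$ is not zero, then
$$\Big\{\frac{\theta-u}{c},\frac{\theta-v}{-c}\Big\}=0,$$
because the entries add up to $1$. Together with $\{x,x\}=\{-1,x\}$, this gives
$\{\theta-u,\theta-v\}\in S$ for all $u,v$. Hence $\{x,y\}\in S$ whenever $x$
and $y$ lie in the group generated by $F^\times$ and the elements $\theta-u$.

If $F$ is $l$-special, this group is $E^\times$, since polynomials of degree
less than $l$ split into linear factors. If $l\leq 3$ and
$x,y\in E\setminus F$, then $1,x,y,xy$ are linearly dependent over $F$. Thus
$y$ is a quotient of two polynomials of degree at most one in $x$, and we take
$\theta=x$.
\endproof

Let $a\in F^\times$ not be an $l$-th power, and let $E=F(a^{1/l})$. We use the
exact sequence
\begin{equation}\label{normseq}
H^2(E)\stackrel{\cor}{\longrightarrow}H^2(F)
\stackrel{(a)}{\longrightarrow}H^3(F),
\end{equation}
which is a consequence of the norm residue theorem, see
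\cite[Prop.\ 5.2]{voe03} or \cite[Ch.\ 3]{hw}. We need it only for $l$-special
fields.

\begin{definition}
An element $a\in F^\times$ is regular in $F$ if it is not an $l$-th power and
the complex
$$H^1(F)\stackrel{(a)}{\longrightarrow}H^2(F)
\stackrel{(a)}{\longrightarrow}H^3(F)$$
is exact.
\end{definition}

Over an $l$-special field, regularity can be checked without knowing $H^3$.

\begin{proposition}\label{criterion}
Let $F$ be $l$-special, and let $a\in F^\times$ not be an $l$-th power. If
$xy\in (a)H^1(F)$ for all $x\in H^1(F)$ and $y\in C_F(a)$, then $a$ is regular.
\end{proposition}

\proof
Let $\alpha\in H^2(F)$ satisfy $(a)\alpha=0$. By \eqref{normseq} it is the
corestriction of an element of $H^2(E)$. By Lemma \ref{basstate} this element
has the form $\sum \res(x_i)\,z_i$ with $x_i\in H^1(F)$ and $z_i\in H^1(E)$.
The projection formula gives $\alpha=\sum x_i\cor(z_i)$. It also shows that
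$\cor(z_i)\in C_F(a)$, because $(a)$ vanishes over $E$. Hence
$\alpha\in (a)H^1(F)$.
\endproof

In the rest of this section $F$ need not be $l$-special.

\begin{lemma}\label{kercor}
If $a$ is regular in $F$ and $E=F(a^{1/l})$, then the sequence
$$H^2(F)\stackrel{\res}{\longrightarrow}H^2(E)
\stackrel{\cor}{\longrightarrow}H^2(F)$$
is exact.
\end{lemma}

\proof
The composition is multiplication by $l$, hence zero. Let $\sigma$ generate
$\Gal(E/F)$, let $M=\F_l[\Gal(E/F)]$, and let $M_i$ be the kernel of
$(\sigma-1)^i$ on $M$. We get a filtration
$$0=M_0\subset M_1\subset\cdots\subset M_l=M$$
with successive quotients $\Z/l$. Shapiro's lemma identifies $H^2(F,M)$ with
$H^2(E)$. Under this identification, $M_1\to M$ induces the restriction and
$M\to M/M_{l-1}$ the corestriction. Each $M_{i+1}/M_{i-1}$ is a non-trivial
extension of $\Z/l$ by $\Z/l$ which splits over $E$. Its connecting maps are
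therefore cup products with a non-zero multiple of $(a)$.

An element $\alpha$ in the kernel of $\cor$ comes from $H^2(F,M_{l-1})$.
Suppose that it comes from $\beta\in H^2(F,M_i)$ with $2\leq i\leq l-1$. We
show that it comes from $H^2(F,M_{i-1})$.

The image $\bar\beta$ of $\beta$ in $H^2(F,M_i/M_{i-1})=H^2(F)$ lifts to
$H^2(F,M_i/M_{i-2})$, so that $(a)\bar\beta=0$. By regularity,
$\bar\beta\in (a)H^1(F)$. Consider the connecting map
$$\delta:H^1(F,M_{i+1}/M_i)\to H^2(F,M_i).$$
Its composition with the map to $H^2(F,M_i/M_{i-1})$ has image $(a)H^1(F)$.
Hence there is an $x$ such that $\beta-\delta x$ comes from $H^2(F,M_{i-1})$.
Since $\delta x$ vanishes in $H^2(F,M_{i+1})$, the element $\beta-\delta x$
still maps to $\alpha$. By descending induction, $\alpha$ comes from
$H^2(F,M_1)$.
\endproof

\begin{proposition}\label{step}
Let $a$ be regular in $F$, and let $E=F(b)$ with $b^l=a$. Then
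\begin{enumerate}
\item $H^2(E)=(b)\res H^1(F)+\res H^2(F)$,
\item $b$ is regular in $E$,
\item $\res C_F(a)\subseteq C_E(b)$ and $H^1(E)=\res H^1(F)+C_E(b)$.
\end{enumerate}
\end{proposition}

\proof
The norm of $b$ is $(-1)^{l-1}a$, so that $\cor (b)=(a)$. In particular, $b$ is
not an $l$-th power in $E$. We first show that for $\beta\in H^2(F)$,
\begin{equation}\label{key}
(b)\res\beta=0\quad\Longrightarrow\quad \res\beta=0.
\end{equation}
Indeed, applying $\cor$ gives $(a)\beta=0$. Thus $\beta\in (a)H^1(F)$, and
$(a)$ vanishes over $E$.

(1) Let $\alpha\in H^2(E)$. The projection formula gives $(a)\cor\alpha=0$,
hence
$$\cor\alpha=(a)x=\cor\big((b)\res x\big)$$
for some $x\in H^1(F)$. By Lemma \ref{kercor} there is a $\beta\in H^2(F)$
with $\alpha=(b)\res x+\res\beta$.

(2) If in addition $(b)\alpha=0$, then $(b)\res\beta=0$ because $(b)(b)=0$. By
\eqref{key} we get $\alpha=(b)\res x$. Thus the kernel of $(b)$ on $H^2(E)$ is
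equal to $(b)\res H^1(F)$.

(3) If $x\in C_F(a)$, then $(b)\res x$ has trivial corestriction. By Lemma
\ref{kercor} it is of the form $\res\beta$. It is killed by $(b)$, so it
vanishes by \eqref{key}. Finally, for any $y\in H^1(E)$ the element $(b)y$ is
killed by $(b)$. By the proof of (2) it equals $(b)\res x$ for some
$x\in H^1(F)$, and then $y-\res x\in C_E(b)$.
\endproof

\begin{corollary}\label{tower}
Let $a$ be regular in $F$, and let $L=F(a^{1/l^\infty})$. Then restriction
induces surjections
$$H^2(F)/(a)H^1(F)\twoheadrightarrow H^2(L),\qquad
H^1(F)/R(F)\twoheadrightarrow H^1(L)/R(L).$$
\end{corollary}

\proof
Write $L$ as the union of the fields $E_i=F(b_i)$, where $b_0=a$ and
$b_{i+1}^l=b_i$. Then $H^n(L)$ is the colimit of the groups $H^n(E_i)$. By
Proposition \ref{step}(2), $b_i$ is regular in $E_i$ for every $i$. All classes
$(b_i)$ vanish over $L$, so the first surjection follows from Proposition
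\ref{step}(1).

Proposition \ref{step}(3) and induction give
$H^1(E_i)=\res H^1(F)+C_{E_i}(b_i)$. We claim that $C_{E_i}(b_i)$ maps to
$R(L)$. Take $c\in C_{E_i}(b_i)$ and $y\in H^1(E_m)$ with $m\geq i$. The
restriction of $c$ to $E_m$ lies in $C_{E_m}(b_m)$, so that $(b_m)cy=0$. By
regularity $cy\in (b_m)H^1(E_m)$, and this group maps to zero in $H^2(L)$.

This proves the claim and shows that $H^1(L)=\res H^1(F)+R(L)$. The restriction
of an element of $R(F)$ is orthogonal to both summands, hence lies in $R(L)$.
The second map is therefore well defined and surjective.
\endproof

\section{Few generators or few relations}
The next lemma is a variant of Flanders' argument on linear spaces of matrices
of bounded rank \cite{flanders}.

\begin{lemma}\label{pencil}
Let $V\times V\to W$, $(x,y)\mapsto xy$, be a non-zero alternating bilinear map
of $\F_l$-vector spaces, with $\dim V\leq l+1$ or $\dim W\leq l$. Choose
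$f\in V$ such that $\dim fV$ is maximal. Then $gh\in fV$ for all $g,h\in V$
with $fh=0$.
\end{lemma}

\proof
Put $\rho=\dim fV$, and choose $v_1,\ldots,v_\rho$ such that the $fv_i$ form a
basis of $fV$. Suppose that $fh=0$ and $gh\notin fV$. Then
$fv_1,\ldots,fv_\rho,gh$ is a basis of a subspace $W_0$ of $W$, so that
$\dim W\geq\rho+1$.

The vector $f$ is not zero, and $h$ is not a multiple of $f$ because
$gf\in fV$. Since multiplication by $f$ kills both $f$ and $h$, the vectors
$v_1,\ldots,v_\rho,h,f$ are linearly independent. Hence $\dim V\geq\rho+2$.

Let $V_0$ be spanned by $v_1,\ldots,v_\rho,h$, and choose a projection
$\pi:W\to W_0$. In the given bases, the map $V_0\to W_0$,
$v\mapsto\pi((sf+tg)v)$, has a matrix of the form
$$\begin{pmatrix} sI_\rho+tA&0\\ tB&t\end{pmatrix}.$$
Its determinant $t\det(sI_\rho+tA)$ is a non-zero binary form of degree
$\rho+1$. By the maximality of $\rho$, it vanishes at all $l+1$ points of
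${\mathbb P}^1(\F_l)$. Therefore $\rho\geq l$. This gives $\dim V\geq l+2$ and
$\dim W\geq l+1$, a contradiction.
\endproof

\proof (Theorem \ref{main}).
Put $V=H^1(F)$. The group $H^2(F)$ is generated by products of elements of
$V$, so it is finite under either hypothesis. Let $L_0$ be the perfect closure
of $F$. We construct $a_1,a_2,\ldots\in F^\times$ such that, for the fields
$L_{i+1}=L_i(a_{i+1}^{1/l^\infty})$, the maps
\begin{equation}\label{ind}
V\to H^1(L_i)/R(L_i),\qquad H^2(F)\to H^2(L_i)
\end{equation}
are surjective and $\dim H^2(L_i)$ is strictly decreasing. All $L_i$ are
$l$-special, and the maps \eqref{ind} are surjective for $i=0$.

Suppose that $L_i$ has been constructed and that $W=H^2(L_i)$ is not zero. By
the second surjection in \eqref{ind}, the cup product $V\times V\to W$
satisfies the hypotheses of Lemma \ref{pencil}. Let $a=a_{i+1}\in F^\times$
represent the vector $f$ of that lemma. Since $fV\neq 0$ in $W$, the element
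$a$ is not an $l$-th power in $L_i$.

Take $x\in H^1(L_i)$ and $y\in C_{L_i}(a)$. By the first surjection in
\eqref{ind}, they are congruent modulo $R(L_i)$ to the images of some
$g,h\in V$. Then $fh=(a)y=0$ in $W$, and the lemma gives
$$xy=gh\in fV\subseteq (a)H^1(L_i).$$
By Proposition \ref{criterion}, $a$ is regular in $L_i$. Corollary \ref{tower}
now shows that the maps \eqref{ind} are surjective for $L_{i+1}$, and that
$H^2(L_{i+1})$ is a quotient of $W/fV$.

After finitely many steps we reach a field $L_s$ with $H^2(L_s)=0$. A pro-$l$
group with vanishing $H^2(-,\Z/l)$ is free, and closed subgroups of free
pro-$l$ groups are free \cite[Ch.\ I, \S 4.2]{serre}. The theorem follows,
because $L_s$ is purely inseparable over
$F(a_1^{1/l^\infty},\ldots,a_s^{1/l^\infty})$, and this field is contained in
$F_\infty$.
\endproof

\proof (Corollary \ref{cdtwo}).
The element $a_1$ is regular and $H^3(F)=0$, so that $H^2(F)=(a_1)H^1(F)$.
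Hence $F(a_1^{1/l})$ splits ${}_l\Br(F)$, and $H^2(L_1)=0$. Since
$(a_1)(a_1)=0$, the finite group $H^2(F)$ is a proper quotient of $H^1(F)$.
\endproof

\subsubsection*{Remarks}
\begin{enumerate}
\item If $F$ contains all roots of unity of $l$-power order, then the theorem
exhibits $G$ as an extension of $\Z_l^s$ by a free pro-$l$ group.
\item Condition (1) can be weakened to $\dim H^1(F)/R(F)\leq l+1$. In the proof
one takes for $V$ a complement of $R(F)$.
\item The bounds are used only to ensure that $H^2(F)$ is finite and to apply
Lemma \ref{pencil}. A positive answer to the following question would
therefore prove the conjecture for all finitely generated pro-$l$ absolute
Galois groups. Indeed, regularity of $a$ depends only on $(a)$ modulo $R(F)$
when $H^2(F)\neq 0$, so by \eqref{ind} the regular element could be chosen in
the ground field at each step.
\end{enumerate}

\begin{question}
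Does every $l$-special field $F$ with $0<\dim H^2(F)<\infty$ contain a regular
element?
\end{question}

\section{Arbitrary fields}
Lemma \ref{basstate} does not extend to abelian extensions of exponent $l$:

\begin{example}
Let $l=2$, $F={\mathbb C}((x))((y))$ and $E=F(\sqrt x,\sqrt y)$. Every element
of $F^\times$ is a square in $E$, but $\{\sqrt x,\sqrt y\}$ is not zero in
$K_2(E)/2$.
\end{example}

We will see that it does extend modulo torsion, and that torsion does no harm
over $F_\infty$.

\begin{lemma}\label{abelian}
Let $E/F$ be a finite abelian extension. There is an integer $N>0$ such that
$N\cdot K_n(E)$ is contained in the sum of the images of the groups $K_n(E')$,
where $E'$ runs through the cyclic extensions of $F$ in $E$.
\end{lemma}

\proof
Let $A=\Gal(E/F)$, and put $\nu_B=\sum_{\sigma\in B}\sigma$ for a subgroup $B$
of $A$. The ring $\Q[A]$ is a product of fields. For each factor, the kernel
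$B$ of the map from $A$ to its multiplicative group has cyclic quotient $A/B$,
and $\nu_B$ maps to the unit $|B|$ in that factor. Hence the elements $\nu_B$
with $A/B$ cyclic generate the unit ideal of $\Q[A]$. Clearing denominators, we
write $N=\sum_B\nu_Bc_B$ with $c_B\in\Z[A]$. Finally, the action of $\nu_B$ on
$K_n(E)$ is the composition of the norm to $K_n(E^B)$ with the restriction.
\endproof

\begin{lemma}\label{divisible}
Let $L$ contain all roots of unity of $l$-power order, and let $n\geq 1$. Then
the map
$$K_n(L)/l^r\to K_n(L)\otimes\Q_l/\Z_l,\qquad x\mapsto x\otimes l^{-r},$$
is injective. Consequently, if $Nx$ is divisible by every power of $l$ for
some integer $N>0$, then so is $x$.
\end{lemma}

\proof
After trivializing the Tate twists, the map in question becomes
$H^n(L,\Z/l^r)\to H^n(L,\Q_l/\Z_l)$. Its kernel is
$H^{n-1}(L,\Q_l/\Z_l)/l^r$. This vanishes because
$H^{n-1}(L,\Q_l/\Z_l)\cong K_{n-1}(L)\otimes\Q_l/\Z_l$ is divisible.

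For the last statement, choose $u\in\Q_l/\Z_l$ with $Nu=l^{-r}$. Then
$x\otimes l^{-r}=Nx\otimes u=0$.
\endproof

\proof (Theorem \ref{exponent}).
Purely inseparable extensions do not change Galois cohomology, and the
formation of $F_\infty$ commutes with perfect closure. We can thus assume that
$l\leq 3$ or that $F$ is $l$-special. By passing to the colimit, we can also
assume that $E/F$ is finite.

A cyclic subextension $E'$ has degree $l^i$ with $i\leq j$, so it is a tower of
$i$ extensions of degree $l$. Applying Lemma \ref{basstate} to each of them,
starting at the top, we see that $K_n(E')$ is generated by symbols with
$n-i\geq 1$ entries in $F^\times$. Such symbols become divisible by every power
of $l$ over $L=EF_\infty$. By Lemmas \ref{abelian} and \ref{divisible}, the
same holds for all elements of $K_n(E)$. Hence $K_n(E)/l^r\to K_n(L)/l^r$ is
zero, and we conclude with the norm residue isomorphism.
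\endproof

\proof (Proposition \ref{cyclic}).
For every extension $L$ of $F$ we have
$\Br(L)\{l\}\cong K_2(L)\otimes\Q_l/\Z_l$. The maximal pro-$l$ Galois group of
$L$ is free if and only if this group vanishes. Indeed, inflation from the
maximal pro-$l$ quotient is always injective on $H^2(-,\Z/l)$, and here it is
surjective because $H^2(L)$ is generated by products. This shows that the
condition is necessary.

Conversely, $F_\infty/F$ is abelian, and by Kummer theory its finite cyclic
subextensions are the fields $E'=F(a^{1/l^j})$. By Lemma \ref{abelian}, the
cokernel of $\bigoplus_{E'}K_2(E')\to K_2(F_\infty)$ is a torsion group. It
vanishes after tensoring with $\Q_l/\Z_l$, so the map
$$\bigoplus_{E'}\Br(E')\{l\}\to\Br(F_\infty)\{l\}$$
is surjective. If this map is zero, then $\Br(F_\infty)\{l\}=0$.
\endproof

In Bogomolov's setting, Theorem \ref{exponent} verifies the condition of
Proposition \ref{cyclic} for $j=1$. What remains of his conjecture is the case
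of cyclic extensions of degree $l^j$ with $j\geq 2$.

\end{document}
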